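\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\re}{Re}

\title{\textsc{The logarithmic correction\\ for greedy lattice animals on trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Put i.i.d.\ weights with a bounded density and light tails on the $d$-ary
tree, and let $M_n$ be the largest weight of a connected set of $n$ vertices
containing the root. We prove that $M_n$ is within $O(1)$, in probability, of
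$\gamma n-\frac{11}{6\theta}\log n$, and that its fluctuations converge to a
randomly shifted Gumbel law. The universal coefficient $11/6$ replaces
Bramson's $3/2$ for paths. Along the way, we show that critical parking with
real-valued loads has clusters with exponent $5/2$. The proofs combine a
centered random walk, read along the branches, with a Wiener--Hopf form of the
quadratic method.
\end{abstract}

\section{Introduction}

\paragraph{Greedy lattice animals.}
Give i.i.d.\ weights $\xi_v$ to the vertices of a graph with a root $o$. An
\textbf{animal} is a finite connected set $S\ni o$, its weight is
$W(S)=\sum_{v\in S}\xi_v$, and
\[ M_n=\max\{W(S):|S|=n\}. \]
This optimization problem was introduced on $\mathbb Z^d$ by Cox, Gandolfi,
Griffin \& Kesten \cite{CGGK}. The law of large numbers is due to Gandolfi \&
Kesten \cite{GK}, and the conditions for linear growth were refined in
\cite{DGK,Mar,BSV}. See \cite{Ham} for the geometry of optimal animals and
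\cite{Ver} for large deviations in a continuous model. To our knowledge,
neither the second term of $M_n$ nor a limit law has been found, on
$\mathbb Z^d$ with $d\ge2$ or on regular trees.

For \emph{paths} in a tree, the same question is that of the maximum of a
branching random walk, and it has a celebrated answer going back to Bramson
\cite{Bra}. The second term is $-\frac32\log n$ in the appropriate unit
\cite{ABR,HS}, and the limit is a randomly shifted Gumbel law \cite{Aid}. There,
the first moment identifies the linear term. Animals can be modified in many
places at once, and counting them does not identify even the linear term.

We solve the problem for animals in the rooted tree $\T$ in which every vertex
has $d\ge2$ children. Our standing assumption is
\[ (*)\qquad \xi\text{ has a bounded density, and the interval }
I=\{t\in\R:\E[e^{t\xi}]<\infty\}\text{ is open.} \]
It covers Gaussian, uniform and exponential weights. The two constants of the
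model are $\gamma$ and $\theta$, where
\begin{gather*}
\gamma=\inf\Big\{\lambda:\sup_S\,(W(S)-\lambda|S|)<\infty\text{ a.s.}\Big\},\\
Y=\sup_S\,(W(S)-\gamma|S|),\qquad \theta=\sup\{t\ge0:\E[e^{tY}]<\infty\}.
\end{gather*}
We shall see that $\gamma$ and $Y$ are finite and that $0<\theta<\infty$.

\begin{theorem}[Logarithmic correction and limit law]\label{thm:main}
Under $(*)$, there are a deterministic sequence
\[ \mathfrak m_n=\gamma n-\frac{11}{6\theta}\log n+O(1) \]
and a random variable $\W\in(0,\infty)$ such that, for every $x\in\R$,
\[ \P(M_n-\mathfrak m_n\le x)\xrightarrow[n\to\infty]{}
\E\big[\exp(-\W e^{-\theta x})\big]. \]
\end{theorem}

Exceptional sizes do better. This is the analog for animals of the phenomenon
found by Hu \& Shi \cite{HS} for paths.

\begin{theorem}[Almost sure oscillations]\label{thm:as}
Under $(*)$, almost surely,
\[ \liminf_{n\to\infty}\frac{M_n-\gamma n}{\log n}=-\frac{11}{6\theta},\qquad
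\limsup_{n\to\infty}\frac{M_n-\gamma n}{\log n}=-\frac{3}{2\theta}. \]
\end{theorem}

The constants are explicit in the most classical minimization problem.

\begin{corollary}[Exponential weights]\label{cor:exp}
With exponential weights of mean $1$, the lightest animal of size $n$ has weight
\[ \big(\sqrt d-\sqrt{d-1}\big)^2\,n
+\frac{11}{6}\Big(\sqrt{\tfrac d{d-1}}-1\Big)\log n+O_\P(1). \]
\end{corollary}

\paragraph{Parking with real loads.}
The variable $Y$ solves the distributional equation
$Y=\xi-\gamma+Y_1^++\dots+Y_d^+$. Equations of this kind were used by Aldous
for light trees in the complete graph \cite{Ald,AB}. When $\xi-\gamma+1$ is a
non-negative integer, it is the equation of the \textbf{parking process} on
$\T$ \cite{BBJ,ACCH}, and the animal $C$ achieving $Y$ corresponds to a cluster
of parked cars. Aldous, Contat, Curien \& H\'enard \cite{ACCH} solved that model
on the binary tree, where generic critical clusters have exponent $5/2$. This
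exponent is universal for positive polynomial equations with a catalytic
variable, by Drmota, Noy \& Yu \cite{DNY} in order one and Contat \& Curien
\cite{CC} in all orders. Those results need integer labels and algebraic
series, and we have neither. We prove the following statement, in a more
precise form, in Section~\ref{sec:size}.

\begin{theorem}[Exponent $5/2$ for real loads]\label{thm:52}
Under $(*)$, we have $\P(|C|=n)\sim c\,n^{-5/2}$ for some $c>0$.
\end{theorem}

\paragraph{Where $11/6$ comes from.}
Here is the rough picture. The tree splits into clusters, and each cluster
charges an entrance fee. For a total fee $y$ one reaches about $e^{\theta y}$
clusters. A cluster of size close to $n$ can be resized by $n^{2/3}$ vertices at
bounded cost, because $n^{2/3}$ is the size of the largest of its neighbors.
Larger changes are too expensive. So we must reach a cluster whose size is
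within $n^{2/3}$ of $n$, which requires
\[ e^{\theta y}\cdot n^{-5/2}\cdot n^{2/3}\approx1,
\qquad\text{that is,}\qquad y\approx\frac{11}{6\theta}\log n. \]

\paragraph{A random walk along the branches.}
The difficulty is to exclude all other strategies. We do not count good
animals, but the vertices on their boundaries. The branch leading to such a
vertex is described by a centered random walk, whose excursions are the
clusters. The integer-valued version of this walk, its centering at criticality
and its use for pointed trees are in \cite{CC}. We attach to each excursion a
\textbf{softness}, which bounds the number of vertices that can be changed at a
given cost. This turns the upper bound into a renewal estimate.

\paragraph{Notation.}
We write $\T_v$ for the subtree of descendants of $v$, including $v$, and $|v|$
for the depth of $v$. The boundary $\partial S$ is the set of vertices outside
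$S$ with a parent in $S$, so $|\partial S|=(d-1)|S|+1$. Constants in $\lesssim$
depend only on $d$, on the law of $\xi$ and, in Section~\ref{sec:soft}, on
$\kappa$.
\begin{center}
\begin{tabular}{ll}
$Y_v,\ C_v,\ V_v$ & label, cluster and cluster size at $v$ (no index when $v=o$)\\
$M_n(v)$ & the variable $M_n$ computed in $\T_v$\\
$q,\ \P_-$ & $\P(Y<0)$, and $\P$ conditioned on $Y<0$\\
$\Q$ & law of the random walk\\
$H,\ L,\ \Lambda$ & depth, volume and softness of an excursion\\
$y_n$ & $\frac{11}{6\theta}\log n$
\end{tabular}
\end{center}

\section{Animals as a critical parking model}\label{sec:park}

In this section we show that the definition of $\gamma$ forces a singularity of
exponent $3/2$. We then introduce the random walk and the tree of clusters.

\subsection{Labels}

\begin{lemma}[Finiteness at the threshold]\label{lem:finite}
The constant $\gamma$ is finite, $\P(\xi>\gamma)>0$, and $Y<\infty$ a.s.
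\end{lemma}

\begin{proof}
There are at most $(ed)^n$ animals of size $n$. So if
$ed\,\E[e^{t(\xi-\lambda)}]<1$ for some $t>0$, then
$\sum_Se^{t(W(S)-\lambda|S|)}$ has finite mean and $\gamma\le\lambda$. The
condition holds for large $\lambda$. If $\xi$ is bounded above, then since it
has no atom, the condition holds for $\lambda=\operatorname{ess\,sup}\xi$ and
large $t$, hence for a slightly smaller $\lambda$. Thus $\P(\xi>\gamma)>0$.

The rest is a bound on the mean, as in \cite{BBJ}. Let $\lambda>\gamma$, let
$X=\sup_S(W(S)-\lambda|S|)^+$, and let $X_v$ be its copy in $\T_v$. Then
$X\ge\sum_{|v|<k}(\xi_v-\lambda)+\sum_{|v|=k}X_v$. Dividing by $d^k$ and using
the law of large numbers gives $\E[X]\le(\lambda-\E[\xi])/(d-1)$. Hence
$\gamma\ge\E[\xi]$, and letting $\lambda\downarrow\gamma$ gives
$\E[Y^+]<\infty$.
\end{proof}

\begin{center}\emph{From now on we replace $\xi$ by $\xi-\gamma$, so that
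$\gamma=0$.}\end{center}

The \textbf{label} $Y_v$ is the variable $Y$ computed in $\T_v$. Clearly
\begin{equation}\label{eq:rde}
Y_v=\xi_v+\sum_{u\text{ child of }v}Y_u^+ .
\end{equation}
In particular labels have a density, and a.s.\ none of them is zero. Put
\[ A(t)=\E[e^{t\xi}],\quad G(t)=\E[e^{tY^+}],\quad
B(t)=\E[1-e^{tY};Y<0],\quad m=dAG^{d-1}. \]
Since $Y\ge\xi$, both $A$ and $B$ are holomorphic for $\re t\in I$. By
\eqref{eq:rde},
\begin{equation}\label{eq:cat}
G=AG^d+B,\qquad\text{hence}\qquad B=G\,(1-m/d)\quad\text{and}\quad
AB^{d-1}=\psi(m),
\end{equation}
where $\psi(x)=\frac xd(1-\frac xd)^{d-1}$. This function has a non-degenerate
local maximum at $1$. We can thus write $\psi(1)-\psi(x)=\Phi(x)^2$ near $1$,
with $\Phi$ holomorphic and $\Phi'(1)>0$.

We shall use the following remark twice. Let $\alpha,\Gamma>0$ satisfy
$d\alpha\Gamma^{d-1}<1$. Then for $s>1$ close enough to $1$,
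\begin{equation}\label{eq:trap}
x_0=0\ \text{ and }\ 0\le x_{h+1}\le\alpha\big(s(\Gamma+x_h)^d-\Gamma^d\big)
\ \text{ for all }h\quad\Longrightarrow\quad\sup_hx_h<\infty,
\end{equation}
because the map being iterated sends a small interval $[0,x]$ into itself.

\subsection{The singularity of the label}

\begin{proposition}[Exponent $3/2$]\label{prop:32}
We have $\theta\in I\cap(0,\infty)$, $G(\theta)<\infty$ and $m(\theta)=1$. The
function $\Delta=\psi(1)-AB^{d-1}$ has a zero of order exactly $3$ at $\theta$,
and for some $c>0$,
\begin{equation}\label{eq:32}
m(\theta-z)=1+(c+o(1))\,z^{3/2}\qquad\text{as }z\to0,\ \re z\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By Landau's theorem, the abscissa of convergence $\theta$ of $G$ is a singular
point of $G$ if it is finite. As $m(0)=d\neq1$, the implicit function theorem
applied to \eqref{eq:cat} extends $G$ around $0$. So $\theta>0$. For
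$0<t<\theta$ we have $t\in I$ and $B(t)\ge0$, so $A(t)G(t)^{d-1}\le1$, and in
particular $A(t)\le1$. But $A(t)\to\infty$ as $t\uparrow\sup I$, by $(*)$ and
Lemma~\ref{lem:finite}. Hence $\theta\in I$ and $G(\theta)<\infty$. The implicit
function theorem then forces $m(\theta)=1$.

Near $\theta$, for $\re t\le\theta$, we have $\Delta=\Phi(m)^2$. Let $k$ be the
order of the zero of $\Delta$, which is finite since $m$ is not constant. If $k$
were even, $m$ and $G=B/(1-m/d)$ would extend around $\theta$. So $k$ is odd,
and $m(\theta-z)-1\sim cz^{k/2}$ with $c$ real and non-zero. Now $m/d$ is the
Laplace transform of a non-degenerate law, so $m''$ is bounded away from zero on
$[\theta/2,\theta)$. For small $z>0$ this gives
\[ c\,(2^{k/2}-2)z^{k/2}\sim m(\theta-2z)-2m(\theta-z)+m(\theta)\gtrsim z^2 . \]
Only two cases remain: $k=1$ with $c<0$, and $k=3$ with $c>0$.

In the first case, $m(t)<1$ for some $t\in(0,\theta)$. Run the recursion
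\eqref{eq:rde} with the weights $\xi_v+\varepsilon$ at depths less than $h$,
starting from the true labels at depth $h$. Let $Y^{(h)}\ge Y$ be the result at
the root, and set $x_h=\E[\exp(t(Y^{(h)})^+)]-G(t)$. Since
$y\mapsto e^{ty^+}-e^{ty}$ is non-increasing,
\[ x_{h+1}\le A(t)\big(e^{t\varepsilon}(G(t)+x_h)^d-G(t)^d\big). \]
By \eqref{eq:trap}, $(x_h)$ is bounded when $\varepsilon$ is small. But
$Y^{(h)}\ge W(S)+\varepsilon|S|$ for all animals of depth less than $h$. So
$\gamma\le-\varepsilon$, a contradiction.
\end{proof}

Note that $B(\theta)=G(\theta)(1-1/d)>0$, so that $q=\P(Y<0)>0$.

\subsection{The random walk and the tree of clusters}

The \textbf{cluster} $C_v$ consists of $v$ and of those $u\in\T_v$ such that all
labels on the path from $v$ to $u$, except possibly $Y_v$, are positive. We put
$V_v=|C_v|$. We also put $C_v^+=C_v$ if $Y_v>0$, and $C_v^+=\varnothing$
otherwise.

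Fix a vertex $v$ and list its strict ancestors, from its parent to the root.
Each of them defines a \textbf{step}. The step records the weight $\xi$ of the
ancestor, the index of its child leading to $v$, and the weighted subtrees of
its other children, which we call \textbf{side vertices}. A step has an
increment and a volume,
\[ \zeta=\xi+\sum_{u\text{ side}}Y_u^+,\qquad
\sigma=1+\sum_{u\text{ side}}|C_u^+| . \]
Take the natural law of a step, with a uniform index, and bias it by
$de^{\theta\zeta}$. This gives a probability measure since $m(\theta)=1$. Under
$\Q$, let $e_1,e_2,\dots$ be i.i.d.\ steps with this law, and let
$Z_k=\zeta_1+\dots+\zeta_k$. By independence we have the many-to-one formula
\begin{equation}\label{eq:mto}
\E\Big[\sum_{|v|=k}F(\T_v;\text{steps of }v)\Big]
=\E\otimes\Q\big[e^{-\theta Z_k}F(\T;e_1,\dots,e_k)\big],\qquad F\ge0.
\end{equation}
As $\Q[e^{-z\zeta}]=m(\theta-z)$, it follows from \eqref{eq:32} that
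\textbf{the walk $Z$ is centered}. Its strict descending ladder times are thus
finite, and they cut the sequence of steps into i.i.d.\ \textbf{excursions}. We
write $-H_i<0$ and $L_i$ for the sums of $\zeta$ and of $\sigma$ over the $i$-th
excursion.

\begin{lemma}[Clusters are excursions]\label{lem:exc}
Almost surely $C$ is finite and $W(C)=Y$. Given $C$ and its weights, the trees
$\T_b$, $b\in\partial C$, are i.i.d.\ with law $\P_-$. Moreover,
\begin{equation}\label{eq:exc}
\Q[F(\text{excursion})]
=\E_-\Big[e^{\theta Y}\sum_{b\in\partial C}F(\text{steps of }b)\Big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mto}, the mean number of paths from $o$ to depth $k$ with only
positive labels is at most
$\E\otimes\Q[e^{\theta Y};\,Y+Z_i>0\text{ for }0\le i\le k]$. This tends to $0$,
so clusters are finite. Summing \eqref{eq:rde} over $C$ gives $W(C)=Y$. For a
given animal $S$, we have $C=S$ if and only if $Y_b<0$ on $\partial S$ and
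$W(S\cap\T_u)>0$ for all $u\in S\setminus\{o\}$. This proves the second claim.
Finally, the event $\{b\in\partial C,\ Y<0\}$ occurs if and only if $Y_b<0$ and
the steps of $b$ form exactly one excursion. In that case $Y=-H$ and $V=L$, so
\eqref{eq:exc} follows from \eqref{eq:mto}.
\end{proof}

Under $\P_-$, the vertices with negative labels thus form a branching process,
with generations $\mathcal G_0=\{o\}$ and
$\mathcal G_{j+1}=\bigcup_{b\in\mathcal G_j}\partial C_b$. For
$b\in\mathcal G_j$, the union of the $j$ clusters crossed before $b$ has weight
$-h(b)$ and size $\ell(b)$, where $h(b)$ is the sum of $Y_u^-$ over the strict
ancestors $u$ of $b$. Iterating \eqref{eq:exc} gives
\begin{equation}\label{eq:mto2}
\E_-\Big[\sum_{b\in\mathcal G_j}e^{-\theta h(b)}F(h(b),\ell(b))\Big]
=\Q[F(H_1+\dots+H_j,L_1+\dots+L_j)],
\end{equation}
and similarly for functions of the whole ancestral sequence.

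\section{The size of a cluster, via Wiener--Hopf operators}\label{sec:size}

This section is the analytic part of the paper. Define $\mu_n$ by
$\P(V=n,Y\in dx)=\mu_n(x)dx$. The next result contains Theorem~\ref{thm:52}.

\begin{proposition}[Local limit]\label{prop:llt}
There are $t\in(\theta/2,\theta)$ and a continuous function $\varphi\ge0$ with
$\varphi(0)>0$ such that $n^{5/2}\mu_n\to\varphi$, both in $L^\infty(\R)$ and in
$L^1(\R,(1+e^{tx})dx)$.
\end{proposition}

The quadratic method of Tutte and Brown, see \cite{BMJ}, handles equations with
one unknown series. Ours has an unknown function. We reduce it to one unknown
series with the following theorem of Krein \cite{Kre}.

\medskip\noindent
\emph{Let $\kk\in L^1(\R)$, and suppose that the symbol
$1-\int e^{i\omega x}\kk(x)dx$ has no zero for $\omega\in\R$. Let
$-2\pi\iota$ be the variation of its argument from $\omega=-\infty$ to
$+\infty$. If $\iota\ge0$, the operator $g\mapsto g-(\kk*g)|_{(0,\infty)}$ on
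$L^1(0,\infty)$ is onto, and its kernel has dimension $\iota$.}

\begin{proof}[Proof of Proposition \ref{prop:llt}]
Let $f$ be the density of $\xi$ and let $E_t=L^1((0,\infty),e^{tx}dx)$. For
$|s|\le1$, let $g_s$ be the restriction of $\sum_ns^n\mu_n$ to $(0,\infty)$. As
an $E_\theta$-valued function of $s$, it is continuous on the closed disk and
holomorphic inside. By \eqref{eq:rde},
\begin{equation}\label{eq:fix}
\sum_ns^n\mu_n=\mathcal T(s,g_s),\qquad\text{where }\
\mathcal T(s,g)=s\,f*(q\delta_0+g)^{*d}.
\end{equation}
So $g_s$ solves $g=\mathcal T(s,g)|_{(0,\infty)}$, which is a polynomial
equation in $E_t$ for each $t\in(0,\theta]$. After conjugation by $e^{tx}$, its
linearization in $g$ at $(s,g_s)$ is an operator of Krein's type. The symbol is
$1-m(s,t+i\omega)$, where
\[ G(s,\tau)=q+\int e^{\tau x}g_s(x)dx,\qquad
m(s,\tau)=d\,sA(\tau)G(s,\tau)^{d-1}. \]
At $s=1$ the convolution kernel is $\kk=d\,f*(q\delta_0+g_1)^{*(d-1)}$.

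\medskip\noindent\textsc{Away from $s=1$.}
Let $|s|=1$ with $s\neq1$. For $\omega\ne0$ we have
$|A(\theta+i\omega)|<A(\theta)$. Also $|G(s,\theta)|<G(\theta)$, because the
coefficients of $s^0$ and $s^1$ are positive. Hence $|m(s,\theta+i\omega)|<1$
for all $\omega$, and the linearization is invertible on $E_\theta$. By the
implicit function theorem, $g_s$ extends holomorphically around $s$.

\medskip\noindent\textsc{One unknown near $s=1$.}
Choose $\eta>0$ so small that the factor $c+o(1)$ in \eqref{eq:32} is non-zero,
with argument in $(-\pi/8,\pi/8)$, for $|z|\le2\eta$. We have
$\sup_{|\omega|\ge\eta}|m(\theta+i\omega)|<1$ by the Riemann--Lebesgue lemma.
The same is true with $t=\theta-\delta$ in place of $\theta$ if
$0<\delta\ll\eta$, and we fix such a $t$. The symbol $1-m(t+i\omega)$ then has
positive real part for $|\omega|\ge\eta$. For $|\omega|\le\eta$ it is non-zero,
and its argument is within $\pi/8$ of $\pi+\frac32\arg(\delta-i\omega)$. This
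quantity decreases from about $7\pi/4$ to about $\pi/4$. Therefore $\iota=1$.

The linearization at $(1,g_1)$ is thus onto $E_t$, and its kernel is spanned by
one function $\varphi_0$. By the implicit function theorem, the solutions near
$(1,g_1)$ form a holomorphic family $(s,g(s,a))$, indexed by $(s,a)$ near
$(1,0)$ in $\mathbb C^2$, with $\partial_ag(1,0)=\varphi_0$. In particular
$g_s=g(s,a(s))$, where $a(s)$ is continuous and $a(1)=0$. Set
\begin{align*}
B(s,a,\tau)&=q-\int_{-\infty}^0e^{\tau x}\,\mathcal T(s,g(s,a))(x)\,dx,\\
\Delta(s,a,\tau)&=\psi(1)-sA(\tau)B(s,a,\tau)^{d-1}.
\end{align*}
These functions are holomorphic near $(1,0,\theta)$. The computation
\eqref{eq:cat} gives
\begin{equation}\label{eq:square}
\Delta(s,a(s),\tau)=\Phi(m(s,\tau))^2\qquad
\text{for real }s\le1,\ \tau\le\theta\text{ close to }1,\theta.
\end{equation}

We claim that $\partial_a\Delta(1,0,\theta)\neq0$. This amounts to
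$\int_{-\infty}^0e^{\theta x}(\kk*\varphi_0)(x)dx\ne0$. Let
$\epsilon(x)=e^{-\theta x}\one_{x>0}$, which is in $E_t$. On $(0,\infty)$, the
function $(\kk*\varphi_0-\varphi_0)*\epsilon$ equals $\epsilon$ times that
integral. If the integral vanished, $\varphi_0*\epsilon$ would belong to the
kernel. But it is not a multiple of $\varphi_0$, since their Laplace transforms
differ by the factor $1/(\theta-\tau)$. This proves the claim.

\medskip\noindent\textsc{The quadratic method.}
By Proposition~\ref{prop:32} and Weierstrass preparation,
\[ \Delta=\mathsf u\cdot(X^3+PX+P_0),\qquad X=\theta-\tau+\beta . \]
Here $\mathsf u$ is holomorphic and non-vanishing, while $\beta,P,P_0$ are
holomorphic functions of $(s,a)$ which vanish at $(1,0)$. The claim says that
$\partial_aP_0(1,0)\ne0$. After a change of parameter, and a rescaling of
$\varphi_0$, we may therefore assume that $P_0=a$.

Fix $\tau_1<\theta$ close to $\theta$. For real $s<1$ close to $1$, we have
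$m(s,\theta)<1<m(s,\tau_1)$ by \eqref{eq:32}. So $m(s,\cdot)$ takes the value
$1$ in $(\tau_1,\theta)$, and by \eqref{eq:square} the cubic has a multiple root
$r=r(s)$. This means that
\begin{equation}\label{eq:cusp}
a(s)=2r^3,\qquad P(s,2r^3)=-3r^2 .
\end{equation}
In particular $r$ is continuous in $s$ and tends to $0$ as $s\uparrow1$.

Suppose that $\partial_sP(1,0)=0$. Then \eqref{eq:cusp} gives $r=O(1-s)$, so
$P$ and $a$ are $O((1-s)^2)$ along our curve. At $\tau=\theta-z$, the left
derivative of $\Delta(s,a(s),\tau)$ at $s=1$ is then $O(z^2)$. On the other
hand $m(s,\tau)\le s\,m(\tau)$ and $\Phi(m(\tau))\gtrsim z^{3/2}$, so this
derivative is $\gtrsim z^{3/2}$ by \eqref{eq:square}. This is impossible for
small $z$.

Hence $\partial_sP(1,0)\ne0$, and \eqref{eq:cusp} expresses $1-s$ as a
holomorphic function of $r$ with a zero of order exactly $2$. So $r$ is a
holomorphic function of $\sqrt{1-s}$ with a simple zero. By the identity
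theorem, $g_s=g(s,2r^3)$ extends to a neighborhood of $1$ slit along
$[1,\infty)$, and there, for some $c'\ne0$,
\[ g_s=g_1+(s-1)\,\partial_sg(1,0)+c'(1-s)^{3/2}\varphi_0+O(|1-s|^2)
\quad\text{in }E_t . \]

\medskip\noindent\textsc{Conclusion.}
The transfer theorem \cite[Chapter VI]{FS} rests only on Cauchy's formula, so it
holds for Banach-valued functions. We apply it to $s(q\delta_0+g_s)^{*d}$ in the
algebra $\mathbb C\delta_0\oplus E_t$. Convolution with $f$ maps this algebra
continuously into both spaces of the statement. By \eqref{eq:fix},
$n^{5/2}\mu_n$ converges to a non-zero multiple $\varphi$ of $\kk*\varphi_0$.
The function $\varphi$ is non-negative. It is continuous, being the convolution
of $f$ with an integrable function. It does not vanish identically on
$(0,\infty)$, and $\varphi=\kk*(\varphi\one_{(0,\infty)})$.

By this last equation, if $\varphi(x)=0$ then $\varphi(x-u)=0$ for all $u<x$ in
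the support of $\kk$. Since $Z$ is centered, this support meets $(-\infty,0)$ in
a set of positive measure. The semigroup generated by that set contains a
half-line, by Steinhaus' theorem. So if $\varphi(0)=0$, then $\varphi$ vanishes
near $+\infty$. The support of $\kk$ is also unbounded above, because
$\theta<\infty$. Then $\varphi$ would vanish on $(0,\infty)$, a contradiction.
\end{proof}

Let us record some consequences. There are $c_0>0$ and $n_0\ge1$ such that
\begin{equation}\label{eq:low}
\mu_n(x)\gtrsim n^{-5/2}\qquad\text{for }|x|\le c_0,\ n\ge n_0 .
\end{equation}
The variable $N=|\partial C|=(d-1)V+1$ has a moment of order $5/4$. By
\eqref{eq:exc}, $H$ has a density, and
\begin{equation}\label{eq:HL}
\Q(H>x)\lesssim e^{-\theta x},\qquad \Q(L=\ell)\lesssim\ell^{-3/2}.
\end{equation}
For $x\ge0$, let $J_x=\min\{j:H_1+\dots+H_j>x\}$. Then
\begin{equation}\label{eq:U}
U(x,i):=\Q(L_1+\dots+L_{J_x}=i)\lesssim(1+x)^4\,i^{-3/2}.
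\end{equation}
Indeed, if $J_x=j$ on this event, one of the $j$ volumes is at least $i/j$.
Condition on the other excursions. At least $j-2$ of them have total depth at
most $x$. Hence
$U(x,i)\lesssim\sum_jj\,(i/j)^{-3/2}\min(1,e^x\Q[e^{-H}]^{j-2})$, which gives
\eqref{eq:U}.

\section{Building heavy animals}

We first resize one cluster to exactly $n$ vertices. We then give ourselves
many independent attempts.

\begin{lemma}[Hitting the exact size]\label{lem:exact}
There is $c_1>0$ such that $\P_-(M_n\ge-c_1)\gtrsim n^{-11/6}$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:low}, with probability $\gtrsim n^{-11/6}$ we have
$n-n^{2/3}\le V\le n$ and $Y\ge-c_0$. Condition on such a cluster. In
$\partial C$, choose one spare vertex and disjoint batches of sizes
$\lfloor2^{-i-2}n\rfloor$, $i\ge0$. Put $k_0=n-V$. As long as $k_i\ge2n_0$, look
in batch $i$ for a vertex $b$ with
\[ k_i/2\le V_b\le k_i,\qquad Y_b\ge-c_02^{-i/4}. \]
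Add $C_b$ to the animal and put $k_{i+1}=k_i-V_b$.

Since $1\le k_i\le2^{-i}n^{2/3}$, the batch has $\gtrsim2^{-i}n$ vertices. Each
is suitable with probability $\gtrsim2^{-i/4}k_i^{-3/2}\ge2^{5i/4}/n$. So round
$i$ fails with conditional probability at most $\exp(-c2^{i/4})$, and all rounds
succeed with probability bounded away from $0$. The total loss of weight is
bounded. Fewer than $2n_0$ vertices are then missing. We add them along a path
starting at the spare vertex, whose weight exceeds a fixed negative constant
with probability at least $1/2$.
\end{proof}

Under $\P_-$, the sums $\W^{(j)}=\sum_{b\in\mathcal G_j}e^{-\theta h(b)}$ form a
martingale with mean $1$. Biggins' theorem \cite{Big,Lyo} states that it
converges in $L^1$ provided $\E_-[\W^{(1)}\log^+\W^{(1)}]<\infty$ and
$0<\Q[H]<\infty$. Both conditions hold, as $\W^{(1)}\le N$. Call the limit $\W$,
and let $\W_b$ be its copy in $\T_b$. Then
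\begin{equation}\label{eq:W}
\W=e^{\theta Y}\sum_{b\in\partial C}\W_b .
\end{equation}
Since $N\ge2$ and $\E_-[\W]=1$, this implies $\W>0$ a.s. Under $\P$, we take
\eqref{eq:W} as the definition of $\W$.

\begin{proposition}[Lower bounds]\label{prop:lower}
Under $\P_-$ and under $\P$, the sequence $(M_n+y_n)^-$ is tight, and a.s.
\[ \liminf\frac{M_n}{\log n}\ge-\frac{11}{6\theta},\qquad
\limsup\frac{M_n}{\log n}\ge-\frac3{2\theta}. \]
\end{proposition}

\begin{proof}
As $M_n\ge Y+M_{n-V}(b)$ for $b\in\partial C$ and $n>V$, it is enough to work
under $\P_-$. We use the stopping lines of Nerman \cite{Ner}. Reveal the
clusters $C_b$ with $Y_b<0$ and $h(b)\le y$, together with their weights. By
\eqref{eq:mto2} their mean number is $\lesssim e^{\theta y}$. Let
$\mathcal F_y$ be the resulting $\sigma$-field and $\mathcal L_y$ the boundary of
their union. Given $\mathcal F_y$, the trees $\T_b$, $b\in\mathcal L_y$, are
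i.i.d.\ with law $\P_-$. Hence
$\sum_{b\in\mathcal L_y}e^{-\theta h(b)}=\E_-[\W\mid\mathcal F_y]$, which tends
to $\W$ a.s.

Call $b\in\mathcal L_y$ \emph{usable} if $h(b)\le y+K$ and
$\ell(b)\le e^{\theta y/3}$. Let $\varepsilon_{y,K}$ be the sum of
$e^{-\theta h(b)}$ over the other $b\in\mathcal L_y$. By \eqref{eq:mto2},
\eqref{eq:HL} and \eqref{eq:U},
\[ \E_-[\varepsilon_{y,K}]\lesssim e^{-\theta K}+(1+y)^4e^{-\theta y/6}. \]
Since $h>y$ on $\mathcal L_y$, the number $\mathcal N$ of usable vertices is at
least $e^{\theta y}(\W+o(1)-\varepsilon_{y,K})$. If $e^{\theta y/3}\le n/2$, we
apply Lemma~\ref{lem:exact} to $M_{n-\ell(b)}(b)$ for each usable $b$, and get
\[ \P_-(M_n<-y-K-c_1\mid\mathcal F_y)\le\exp(-c\,n^{-11/6}\mathcal N). \]
Taking $K$ large, and then $y=y_n+x$ with $x$ large, gives tightness.

Now take $K=\sqrt y$. By the Borel--Cantelli lemma, a.s.\
$\mathcal N\ge e^{\theta y}/y$ for all large integers $y$. With
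$y=\lceil(1+\delta)y_n\rceil$ and $\delta>0$ small, the last display and
Borel--Cantelli give the bound on the $\liminf$. Finally, let
$k=e^{2(1-\delta)\theta y/3}$. Each usable $b$ has $V_b\ge k$ and $Y_b\ge-c_0$
with probability $\gtrsim e^{-(1-\delta)\theta y}$. So a.s., for all large
integers $y$, some animal has size at least $k$ and weight at least
$-y-\sqrt y-c_0$. This gives the bound on the $\limsup$.
\end{proof}

\section{Heavy animals are close to one cluster}

We now show that the strategy of the previous section cannot be improved.

\subsection{Softness}\label{sec:soft}

Fix $\kappa>2\theta/3$ and set $\alpha_u=V_u|Y_u|^{-1/2}e^{-\kappa|Y_u|}$. The
\textbf{softness} $R$ of the tree is defined by
\[ R^2=\sum_{b:\,Y_b<0}\alpha_b^2e^{-2\kappa h(b)}\quad\text{if }Y<0,\qquad
R^2=\sum_{u\in C}\alpha_u^2+\sum_{b\in\partial C}R_b^2\quad\text{if }Y>0, \]
where $R_v$ is the softness of $\T_v$. The softness $\Lambda$ of an excursion is
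given by $\Lambda^2=\sum_vR_v^2$, summed over the side vertices of its steps.

\begin{lemma}[The price of a modification]\label{lem:price}
Let $S$ be an animal or the empty set, and let $c=Y^+-W(S)$. Then
$|S\triangle C^+|\le\sqrt c\,e^{\kappa c}R$.
\end{lemma}

\begin{proof}
Put $\partial\varnothing=\{o\}$. Summing \eqref{eq:rde} over $S$ gives
\[ c=\sum_{u\in S}Y_u^-+\sum_{u\in\partial S}Y_u^+ . \]
Let $\mathcal D$ consist of the $u\in S$ with $Y_u<0$ and of the
$u\in\partial S\cap C^+$. The clusters $C_u$, $u\in\mathcal D$, cover
$S\triangle C^+$. By Cauchy--Schwarz,
$|S\triangle C^+|^2\le c\sum_{u\in\mathcal D}V_u^2/|Y_u|$. For
$u\in\mathcal D$, the sum of $|Y_u|$ and of the negative parts of the labels of
its strict ancestors is at most $c$. So $V_u^2/|Y_u|$ is at most
$e^{2\kappa c}$ times the term of $R^2$ indexed by $u$.
\end{proof}

\begin{lemma}[Tails of the softness]\label{lem:soft}
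Almost surely $R<\infty$. For all $\ell\ge1$ and $r>0$,
\[ \Q(L=\ell,\ \Lambda\ge r)\lesssim\ell^{-3/2}\min(1,\ell\,r^{-3/2}). \]
\end{lemma}

\begin{proof}
Let $\chi(x)=\min(x^2,1)$, so that $\chi((\sum x_i^2)^{1/2})\le\sum\chi(x_i)$.
For $p\in\{5/4,7/4\}$ we have $\chi(x)\le x^p$. We use the $L^\infty$ bound of
Proposition~\ref{prop:llt} when $|Y|\le1$, and its $L^1$ bound when $|Y|>1$,
noting that $\theta-p\kappa<t$. This yields
\begin{equation}\label{eq:star}
\E\big[(1+Y^+)^4e^{\theta Y^+}\chi(\alpha_o/r);V=j\big]\lesssim
\pi_j:=j^{-5/2}\min\big((j/r)^{5/4},(j/r)^{7/4}\big).
\end{equation}
For all $r>0$ we have $\sum_j\pi_j\lesssim r^{-3/2}$ and
$\pi_j\le j^{-1}r^{-3/2}$. By \eqref{eq:mto2}, and since $3\kappa/2>\theta$,
\begin{equation}\label{eq:R}
\E_-[\chi(R/r)]\lesssim r^{-3/2}\sum_{j\ge0}
\Q\big[e^{-(3\kappa/2-\theta)H}\big]^j\lesssim r^{-3/2}.
\end{equation}
In particular $R$ is finite under $\P_-$, hence under $\P$.

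In the representation \eqref{eq:exc} we have $L=V$. Also, $\Lambda^2$ is the
sum of $R_{b'}^2$ over $b'\in\partial C\setminus\{b\}$ and of $\alpha_u^2$ over
the $u\in C$ which are not ancestors of $b$. By \eqref{eq:R}, the first terms
contribute $\lesssim\Q(L=\ell)\,\ell\,r^{-3/2}$ to
$\Q[\chi(\Lambda/r);L=\ell]$. A given $u\in C\setminus\{o\}$ appears for
$(d-1)(V-V_u)$ choices of $b$. The event $\{u\in C,\ Y<0\}$ means that $Y_u>0$
and that the walk formed by the steps of $u$ first goes below $-Y_u$ at the
root. By \eqref{eq:mto}, the second terms therefore contribute
\[ \frac{d-1}q\sum_{j<\ell}(\ell-j)\,
\E\big[e^{\theta Y}\chi(\alpha_o/r)\,U(Y,\ell-j);\,Y>0,V=j\big]
\lesssim\sum_{j<\ell}(\ell-j)^{-1/2}\pi_j, \]
where we used \eqref{eq:U} and \eqref{eq:star}. Splitting at $j=\ell/2$ shows
that this is $\lesssim\ell^{-1/2}r^{-3/2}$. We conclude with \eqref{eq:HL}.
\end{proof}

We shall use the lemma through three estimates, valid for $w\ge1$, $x>0$ and
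$1\le\rho\le n$:
\begin{align}
\Q(L+w\Lambda\ge x)&\lesssim(w/x)^{1/2},\label{eq:E1}\\
\Q(w\Lambda\ge\rho\vee|L-n|)&\lesssim w^{5/4}n^{-2/3}\rho^{-1/4},\label{eq:E2}\\
\Q(|L-n|\le n^{2/3}\vee w\Lambda)&\lesssim w^{5/4}n^{-5/6}.\label{eq:E3}
\end{align}
Summing the lemma over $\ell$ gives $\Q(\Lambda\ge r)\lesssim r^{-3/4}$, whence
\eqref{eq:E1}. Since $\min(1,x)\le x^{5/6}$, the left side of \eqref{eq:E2} is
$\lesssim w^{5/4}\sum_\ell\ell^{-2/3}(\rho\vee|\ell-n|)^{-5/4}$. The range
$n/2\le\ell\le2n$ contributes $\lesssim n^{-2/3}\rho^{-1/4}$ to this sum, and
the rest contributes $\lesssim n^{-11/12}$. Finally, \eqref{eq:E3} follows from
\eqref{eq:HL} and from \eqref{eq:E2} with $\rho=n^{2/3}$.

\subsection{Counting boundary vertices}

Take $\kappa=3\theta/4$. Fix $x\in\R$, and put $y=y_n+x$ and $\nu=n^{1/10}$. An
animal $S$ is \textbf{competitive} if $\big||S|-n\big|\le\nu$ and $W(S)\ge-y$.

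\begin{proposition}[Upper bound and structure]\label{prop:upper}
The following holds under $\P_-$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] A competitive animal exists with probability at most
$c_2e^{\theta x}+o(1)$, where $c_2$ does not depend on $x$.
\item[(ii)] With probability tending to $1$, every competitive animal $S$
contains a vertex $u$ such that
\[ Y_u<0,\qquad|S\setminus\T_u|\le\nu,\qquad|S\triangle C_u|\le2n^{4/5}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
\textsc{The view from a boundary vertex.}
Let $S$ be competitive and let $b\in\partial S$ have depth $k$. Let $S^b$ be the
union of the strict ancestors of $b$ and of the sets $C_v^+$ at their side
vertices. The last $k-l$ steps of $b$ define in the same way an animal of weight
$Z_k-Z_l$, for $0\le l<k$. This weight is at most $Y<0$. So the steps of $b$
form a whole number $j$ of excursions, with parameters $(H_l,L_l,\Lambda_l)$.
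Let $u_l$ be the ancestor at which excursion $l$ ends, with $u_0=b$, and let
$\T^l=\T_{u_l}\setminus\T_{u_{l-1}}$.

The costs $Y_v^+-W(S\cap\T_v)$ of the side vertices are non-negative, and they
add up to $W(S^b)-W(S)\le y-\sum_lH_l$. Put
\[ a=\Big\lfloor y-\sum_lH_l\Big\rfloor\ge0,\qquad
w=w_a=\sqrt{a+1}\,e^{\kappa(a+1)},\qquad D_l=L_l+w\Lambda_l . \]
By Lemma~\ref{lem:price} and Cauchy--Schwarz,
\begin{equation}\label{eq:region}
|(S\triangle S^b)\cap\T^l|\le w\Lambda_l,\qquad\text{so that}\qquad
|S\cap\T^l|\le D_l .
\end{equation}
Let $i$ be the first index maximizing $D_i$, and let $D'=\sum_{l\ne i}D_l$. Then
\begin{equation}\label{eq:adm}
|L_i-n|\le w\Lambda_i+D'+\nu .
\end{equation}

Call a vertex \emph{admissible} if its steps form a whole number of excursions,
with $a\ge0$, and satisfy \eqref{eq:adm}. This notion does not involve $S$. An
admissible vertex is of
\begin{itemize}
\item type I if $D'\le\nu$ and $H_1+\dots+H_{i-1}<1$;
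\item type I$^*$ if it is of type I and $w\Lambda_i\ge n^{4/5}$;
\item type II if $D'>\nu$.
\end{itemize}

\noindent\textsc{Most boundary vertices have a type.}
Consider the subtrees $S\cap\T_u$ with size at most $\nu$ and weight at most
$-1$. The maximal ones are disjoint. Removing them leaves an animal, whose
weight is at most $Y<0$, so there are at most $y$ of them. They are adjacent to
at most $d\nu y$ vertices of $\partial S$. Let $b$ be any other vertex of
$\partial S$, and suppose that $D'\le\nu$. The set $S\cap\T_{u_{i-1}}$ has size
at most $D'$ and weight at most $-(H_1+\dots+H_{i-1})$, so $b$ is of type I.
Hence, for large $n$, at least $n/2$ vertices of $\partial S$ are of type I or
II.

\medskip\noindent\textsc{First moments.}
We claim that
\begin{equation}\label{eq:first}
\E_-[\#\text{type I}]\lesssim e^{\theta x}n,\qquad
\E_-[\#\text{type I}^*]+\E_-[\#\text{type II}]=o(n).
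\end{equation}
By \eqref{eq:mto}, each of these means is at most $q^{-1}$ times the sum, over
$a$, $i$ and $j$, of $e^{\theta(y-a)}$ times the $\Q$-probability of the
corresponding event. Note that $e^{\theta y}=e^{\theta x}n^{11/6}$, and that
\begin{equation}\label{eq:room}
\sum_{a\ge0}e^{-\theta a}w_a^{13/10}<\infty .
\end{equation}

For type I, fix $a$ and $i$. Given the first $i$ excursions, the mean number of
$j\ge i$ with $\lfloor y-H_1-\dots-H_j\rfloor=a$ is bounded, by renewal theory.
Next, \eqref{eq:adm} implies $|L_i-n|\le n^{2/3}\vee2w\Lambda_i$, which has
probability $\lesssim w^{5/4}n^{-5/6}$ by \eqref{eq:E3}. Last,
$\sum_i\Q(H_1+\dots+H_{i-1}<1)$ is finite. With \eqref{eq:room}, this gives the
first bound in \eqref{eq:first}. For type I$^*$ we have
$2w\Lambda_i\ge n^{4/5}\vee|L_i-n|$. Using \eqref{eq:E2} in place of
\eqref{eq:E3} gains a factor $n^{-1/30}$.

For type II, the terms with $j>J:=(\log n)^2$ are negligible, because
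$\Q(H_1+\dots+H_j\le y)\le e^y\Q[e^{-H}]^j$. Fix $a$ and $i\le j\le J$, and
forget the constraint on the depths. Then $D'$ is independent of
$(L_i,\Lambda_i)$, and $\Q(D'\ge z)\lesssim J^{3/2}(w/z)^{1/2}$ by
\eqref{eq:E1}. There are three cases, in which we omit powers of $J$.
\begin{itemize}
\item Suppose $D'\ge n/8$. Then $D_i\ge n/(8J)$ by maximality, so the
probability is $\lesssim w/n$.
\item Suppose $\nu<D'<n/8$ and $|L_i-n|\le4D'$. By \eqref{eq:HL}, the
probability is $\lesssim n^{-3/2}\Q[D';D'\le n]\lesssim w^{1/2}/n$.
\item Suppose $D'>\nu$ and $|L_i-n|>4D'$. Then \eqref{eq:adm} gives
$|L_i-n|\le2w\Lambda_i$. By \eqref{eq:E3}, the probability is
$\lesssim w^{5/4}n^{-5/6}\Q(D'>\nu)^{1/10}\lesssim w^{13/10}n^{-5/6-1/200}$.
\end{itemize}
With \eqref{eq:room}, this completes the proof of \eqref{eq:first}. Markov's
inequality now gives (i).

\medskip\noindent\textsc{Proof of} (ii).
With probability tending to $1$, fewer than $n/4$ vertices are of type I$^*$ or
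II. Each competitive $S$ then has at least $n/4$ boundary vertices $b$ with
$D'\le\nu$ and $w\Lambda_i<n^{4/5}$. For any of them,
$|S\triangle S^b|\le2n^{4/5}$ by \eqref{eq:region}. All labels on
$\partial S^b\setminus\{b\}$ are negative, so only $O(n^{4/5})$ labels on
$\partial S$ are positive. We may therefore choose such a $b$ with $Y_b<0$. Then
\eqref{eq:rde} shows that $u=u_i$ has label $-H_i$ and cluster
$C_u=S^b\cap\T^i$. By \eqref{eq:region}, $|S\setminus\T_u|\le D'$ and
$|S\triangle C_u|\le w\Lambda_i+D'$.
\end{proof}

\section{Proofs of the main results}

Propositions~\ref{prop:lower} and~\ref{prop:upper} already show that $M_n+y_n$
is tight under $\P_-$. To identify the limit, we show that $M_n$ does not feel
small changes of $n$. This leads to a fixed point equation.

\subsection{An approximate recursion}

\begin{lemma}[Changing the size]\label{lem:shift}
Let $M_n^*=\max_{0\le j\le\nu}M_{n-j}$. Under $\P_-$, we have $M_n^*-M_n\to0$ in
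probability, and $M_{n+k}-M_n\to0$ in probability for each $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
Fix $k\ge n_0$ and $\delta>0$. Say that $v$ is a \emph{twig} if $V_v=k$ and
$0<Y_v\le\delta$. Call a cluster \emph{rich} if
\begin{enumerate}
\item[(a)] for each $k'\in[n_0,2n_0)$, at least $n^{5/6}$ of its boundary
vertices $b$ have $V_b=k'$ and $Y_b\ge-n^{-1/8}$;
\item[(b)] it contains at least $n^{5/6}$ twigs.
\end{enumerate}
We first show that $\P_-(V\ge n/2,\ C\text{ is not rich})$ decays faster than
any power of $n$. For (a), this follows from Lemma~\ref{lem:exc},
\eqref{eq:low} and Chernoff's bound, the mean being $\gtrsim n^{7/8}$.

Property (b) is a pattern theorem in the sense of Kesten \cite{Kes}. Let $T$ be
the number of twigs in $C$, and set
\[ \Gamma_h(s)=q+\E\big[s^V2^{-T}e^{\theta Y};\ Y>0,\
C\text{ has at most }h\text{ levels}\big]. \]
Twigs have positive probability by \eqref{eq:low}. Hence
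$\Gamma:=\sup_h\Gamma_h(1)<G(\theta)$, and $dA(\theta)\Gamma^{d-1}<1$. For
$s>1$, let $x_h=\Gamma_h(s)-\Gamma_h(1)$. We bound $x_{h+1}$ by dropping the
condition $Y>0$ and not counting the root as a twig. This gives
\[ x_{h+1}\le A(\theta)\big(s\Gamma_h(s)^d-\Gamma_h(1)^d\big)
\le A(\theta)\big(s(\Gamma+x_h)^d-\Gamma^d\big). \]
By \eqref{eq:trap}, there is $s>1$ such that
$\E[s^V2^{-T};Y<0]\le s\sup_h\Gamma_h(s)^d<\infty$. Markov's inequality settles
(b).

Now fix $x$ and let $y=y_n+x$. The mean number of $u$ with $Y_u<0$ and
$h(u)\le y$ is polynomial in $n$. The vertex $u$ of
Proposition~\ref{prop:upper}(ii) has $h(u)\le-W(S)\le y$ and $V_u\ge n/2$. So,
with probability tending to $1$, every competitive $S$ differs by at most
$2n^{4/5}$ vertices from a rich cluster $C_u$.

All but $O(n^{4/5})$ of the vertices in (a) lie on $\partial S$. Any
$j\in[n_0,2\nu]$ is a sum of at most $2\nu$ integers from $[n_0,2n_0)$. Adding
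clusters from (a), we get
\[ M_{|S|+j}\ge W(S)-2\nu n^{-1/8}\qquad\text{for }n_0\le j\le2\nu . \]
The twigs $v$ of $C_u$ have disjoint subtrees, so one of them has
$S\cap\T_v=C_v$. Removing it gives $M_{|S|-k}\ge W(S)-\delta$.

By Proposition~\ref{prop:lower}, the animals achieving $M_n$ and $M_n^*$ are
competitive with probability close to $1$ when $x$ is large. Hence
$M_{n+k}\ge M_n^*-o_\P(1)$ and $M_{n-k}\ge M_n-o_\P(1)$. Applying the second
inequality at $n+k$, we obtain
\[ M_n\le M_n^*\le M_{n+k}+o_\P(1)\le M_n+o_\P(1). \]
This proves the lemma for $k\ge n_0$. Other values of $k$ follow by taking
differences.
\end{proof}

\begin{proposition}[Recursion]\label{prop:rec}
Under $\P$, and hence under $\P_-$,
\[ M_n=Y+\max_{b\in\partial C}M_n(b)+o_\P(1). \]
\end{proposition}

\begin{proof}
Recall that the trees $\T_b$, $b\in\partial C$, have law $\P_-$. The lower bound
follows from $M_n\ge Y+M_{n-V}(b)$ and Lemma~\ref{lem:shift}.

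For fixed $x$, let $\mathcal E_n$ be the event that some animal of size $n$ and
weight at least $-y_n-x$ has more than $\nu$ vertices outside $\T_b$ for every
$b\in\partial C$. Outside $\mathcal E_n$, if $M_n\ge-y_n-x$, then
$M_n\le Y+\max_bM_n^*(b)$. By Proposition~\ref{prop:lower} and
Lemma~\ref{lem:shift}, it remains to show that $\P(\mathcal E_n,Y\le K)\to0$ for
each $K>0$.

Choose $\eta>0$ so that a step has $\zeta\le-\eta$ and $\xi\ge-1/\eta$ with
positive probability. Fix a vertex $v$ of depth $j>K/\eta$, and let $\mathcal A$
be the event that all its steps are of this kind. This event has positive
probability and is independent of $\T_v$. On $\mathcal A\cap\{Y_v\le K\}$ we
have $Y<0$. Take an animal of $\T_v$ with size $n$ and weight at least $-y_n-x$,
and add the ancestors of $v$. For large $n$ the result is competitive, with
$x+j/\eta$ in place of $x$. Outside an event of vanishing probability,
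Proposition~\ref{prop:upper}(ii) provides a vertex $u$ with $V_u\ge n/2$, while
$v$ and its ancestors have smaller clusters. Then $u$ is a strict descendant of
$v$ with a negative label, so $u\in\T_b$ for some $b\in\partial C_v$. Thus
$\P(\mathcal A)\,\P(\mathcal E_n,Y\le K)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $F$ be the distribution function of a subsequential limit of $M_n+y_n$ under
$\P_-$. By Propositions~\ref{prop:rec} and~\ref{prop:upper}(i),
\begin{equation}\label{eq:fp}
F(x)=\E_-[F(x-Y)^N],\qquad D(x):=e^{\theta x}(1-F(x))\le c_2 .
\end{equation}
We solve this equation by the classical method for smoothing transforms
\cite{DL,AR}. For $p\in[0,1]$ we have $0\le Np-1+(1-p)^N\le(Np)^{5/4}$. Using
\eqref{eq:exc} and $\E_-[N^{5/4}]<\infty$, we deduce that
\[ \big|D(x)-\Q[D(x+H)]\big|\lesssim e^{-\theta x/4}. \]
Therefore $D_\infty(x)=\lim_j\Q[D(x+H_1+\dots+H_j)]$ exists, and
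$|D-D_\infty|(x)\lesssim e^{-\theta x/4}$. The function $D_\infty$ is bounded and
satisfies $D_\infty(x)=\Q[D_\infty(x+H)]$. Since $H$ has a density, $D_\infty$ is
continuous, and it is constant by the Choquet--Deny theorem. So $D(x)$ tends to
some $c\ge0$ as $x\to\infty$.

Iterating \eqref{eq:fp} gives $F(x)=\E_-[\prod_{b\in\mathcal G_j}F(x+h(b))]$.
The minimum of $h$ over $\mathcal G_j$ tends to infinity, because
$\E_-[\sum_{b\in\mathcal G_j}e^{-2\theta h(b)}]=\Q[e^{-\theta H}]^j\to0$. Letting
$j\to\infty$, we find
\[ F(x)=F_c(x):=\E_-[\exp(-c\,\W e^{-\theta x})], \]
and $c>0$ since $F$ is a distribution function.

All subsequential limits are thus translates of $F_1$, which is continuous and
strictly increasing. Choose $\mathfrak m_n$ so that the median of $F_1$ is a
median of $M_n-\mathfrak m_n$ under $\P_-$. Then $\mathfrak m_n=-y_n+O(1)$ by
tightness, and $M_n-\mathfrak m_n$ converges in law to $F_1$ under $\P_-$.
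Finally, Proposition~\ref{prop:rec} and \eqref{eq:W} give
\[ \P(M_n-\mathfrak m_n\le x)\longrightarrow\E[F_1(x-Y)^N]
=\E[\exp(-\W e^{-\theta x})].\eqno\qed \]

\subsection{Proofs of Theorem \ref{thm:as} and Corollary \ref{cor:exp}}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Both lower bounds are in Proposition~\ref{prop:lower}. The upper bound on the
$\liminf$ follows from Theorem~\ref{thm:main}. For each $\kappa>2\theta/3$,
Lemma~\ref{lem:price} gives $n-V\le\sqrt c\,e^{\kappa c}R$ with $c=Y^+-M_n$, and
$R$ is finite by Lemma~\ref{lem:soft}. So $\limsup M_n/\log n\le-1/\kappa$. Let
$\kappa\downarrow2\theta/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Apply Theorem~\ref{thm:main} to the weights $-\mathsf e$, where $\mathsf e$ is
exponential. By Lemma~\ref{lem:finite}, $\lambda=-\gamma$ is positive. The
normalized weights are $\lambda-\mathsf e$, so $A(t)=e^{\lambda t}/(1+t)$. By
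\eqref{eq:rde} and lack of memory, $-Y$ is exponential under $\P_-$, so
$B(t)=qt/(1+t)$. Proposition~\ref{prop:32} then says that the first two
derivatives of $\lambda t+(d-1)\log t-d\log(1+t)$ vanish at $\theta$. This gives
$1/\theta=\sqrt{d/(d-1)}-1$ and $\lambda=(\sqrt d-\sqrt{d-1})^2$.
\end{proof}

\section{Comments}

Theorem~\ref{thm:main} determines the centering up to a bounded sequence. We
expect this sequence to converge, but have not proved it. That would require the
scaling limit of the cost of resizing a cluster by order $n^{2/3}$ vertices.

We also expect the density assumption to matter for the value $11/6$. If $Y$ has
an atom at $0$, a positive fraction of a cluster should be adjustable for free,
which suggests the coefficient $3/2$. Finally, our arguments rely on the
recursion \eqref{eq:rde} and say nothing about $\mathbb Z^d$.

\end{document}
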